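\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nil}{\mathrm{nil}}
\newcommand{\wcocat}{\mathrm{wcocat}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\ZP}{\mathbb{Z}_{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\SW}{\mathcal{SW}}

\begin{document}

\title{Complete intersections, cocategory and the nilpotence of loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
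Hopkins showed that a connected finite loop space with torsion free homology is homotopy nilpotent. We prove a counterpart for the loop space of a simply-connected finite complex $X$. If the integral cohomology ring of $X$ is a complete intersection with decomposable relations, or if $X$ is spherically resolved by odd spheres, then $\Omega X$ is homotopy nilpotent, and so $X$ has finite weak cocategory. For formal complexes satisfying a torsion hypothesis, it follows that the weak cocategory is finite exactly when $X$ is rationally elliptic. We also show that for every simply-connected finite complex the homotopy nilpotence of $\Omega X$ can be tested after any finite number of suspensions or loops.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about when the loop space of a finite complex is homotopy nilpotent. Homotopy nilpotence forces all Whitehead products beyond a fixed length to vanish, whatever their domains, and by a theorem of Theriault~\cite{Th} it is the same as having finite weak cocategory. We show that it can be deduced from the cohomology ring alone, with no knowledge of the attaching maps.

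Fix a nonempty set $P$ of primes, possibly all of them, and let $\ZP$ be the integers localized at $P$. Homology has coefficients in $\ZP$ unless others are shown. The letter $X$ always denotes the $P$-localization of a simply-connected finite $CW$-complex.

\medskip

\noindent\textbf{Homotopy nilpotency and cocategory}.
Write $Y^{(r)}$ for the $r$-fold smash power of $Y$. For a loop space $G$, let $c_{r}\colon G^{(r+1)}\to G$ be the iterated commutator $[g_{1},[g_{2},\ldots,[g_{r},g_{r+1}]\ldots]]$. Following Berstein and Ganea~\cite{BG}, $\nil(G)$ is the least $r$ for which $c_{r}$ is null homotopic, and $G$ is \emph{homotopy nilpotent} if there is such an $r$. Theriault proved that $\nil(\Omega X)$ equals $\wcocat(X)$, the weak form of Hovey's cocategory~\cite{Hv}. This leaves the problem of deciding when the common value is finite.

If the loop space is itself a finite complex, Hopkins~\cite{Ho} reduced this problem to complex cobordism and deduced that torsion free homology implies homotopy nilpotence. Rao~\cite{Ra} proved the converse for compact Lie groups. If instead $X$ is finite and not contractible then $\Omega X$ is infinite dimensional, and Hopkins' theorem does not apply to it. A necessary condition, which follows from~\cite{FHT}, is that $X$ be \emph{rationally elliptic}, that is, $\pi_{*}(X)\otimes\Q$ is finite dimensional. The positive results we know of concern special spaces. These include $H$-spaces, spheres and projective spaces~\cite{Ga,Sn}, homogeneous spaces whose isotropy group is covered by Hopkins' theorem (see~\cite{KTT}), and the Cayley plane at odd primes~\cite{Go}.

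\medskip

\noindent\textbf{Complete intersections}.
A torsion free finite loop space has a classifying space with polynomial cohomology. We consider the finite dimensional rings that are closest to polynomial rings.

\begin{definition}
\label{cidef}
The space $X$ is a \emph{complete intersection} if there is a ring isomorphism
\[H^{*}(X)\cong\bigl(\ZP[x_{1},\ldots,x_{e}]\otimes\Lambda(\xi_{1},\ldots,\xi_{m})\bigr)/(f_{1},\ldots,f_{e}),\]
where $e,m\geq 0$, the $x_{i}$ have even degree, the $\xi_{i}$ have odd degree, and the $f_{i}$ are decomposable homogeneous elements of even degree.
\end{definition}

Over $\ZP$, unlike over a field, it is a restriction to ask that the relations be decomposable. Related notions for mod-$p$ cochains are studied in~\cite{BGS}. Our main theorem is the following.

\begin{theorem}
\label{main}
If $X$ is a complete intersection then $\Omega X$ is homotopy nilpotent. Equivalently, $\wcocat(X)$ is finite.
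\end{theorem}

The theorem has content even when $X$ has the cohomology of a product of two spheres: that case implies Nishida's nilpotence theorem (Example~\ref{nishida}). For formal spaces without torsion it solves the finiteness problem.

\begin{corollary}
\label{formal}
Suppose that $X$ is rationally formal and that both $H^{*}(X)$ and $\Tor^{H^{*}(X)}(\ZP,\ZP)$ are torsion free. The following are equivalent:
\begin{itemize}
\item[(a)] $\wcocat(X)$ is finite;
\item[(b)] $\Omega X$ is homotopy nilpotent;
\item[(c)] $X$ is rationally elliptic;
\item[(d)] $X$ is a complete intersection.
\end{itemize}
\end{corollary}

The method is not limited to formal spaces, or to spaces with torsion free homology.

\begin{theorem}
\label{towers}
Suppose there are homotopy fibrations $F_{i}\to X_{i}\to X_{i-1}$ for $1\leq i\leq n$, where $X_{0}=\ast$ and $X_{n}=X$. If each $F_{i}$ is a complete intersection and each map $H_{*}(\Omega X_{i})\to H_{*}(\Omega X_{i-1})$ is onto, then $\Omega X$ is homotopy nilpotent. In particular, this holds if $X$ is spherically resolved by odd spheres of dimension at least $3$.
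\end{theorem}

\noindent\textbf{Stability}.
One ingredient holds for all simply-connected finite complexes.

\begin{theorem}
\label{stability}
Let $G=\Omega X$. The following are equivalent:
\begin{itemize}
\item[(a)] $G$ is homotopy nilpotent;
\item[(b)] $\Sigma^{t}c_{r}$ is null homotopic for some $r$ and $t$;
\item[(c)] $c_{r}\circ(1\wedge ev)\colon G^{(r)}\wedge\Sigma^{s}\Omega^{s}G\to G$ is null homotopic for some $r$ and $s$, where $ev$ is the evaluation map.
\end{itemize}
\end{theorem}

The idea of killing commutators stably by the nilpotence theorem~\cite{DHS} and then desuspending is due to Hopkins. The difficulty here is that both steps need finite domains, whereas every variable of $c_{r}$ ranges over an infinite complex. We use the fact that $X$ being finite makes many infinite complexes finite as $G$-complexes, and treat the variables in three stages. First, a symmetry of the commutator shows that each finite subcomplex of $G$ acts nilpotently on the whole of $\Omega G$. Second, a ring spectrum of operations is used to replace the finite subcomplex by $G$, at the cost of replacing $\Omega G$ by $\Omega^{s}G$. Third, Theorem~\ref{stability} removes the loops.

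The second stage needs a Nakayama lemma for local systems of modules over Morava $K$-theory (Definition~\ref{nakayama}). The outcome is Theorem~\ref{criterion}: a rationally elliptic complex with torsion free loop space homology has a homotopy nilpotent loop space, provided this Nakayama lemma holds. We do not know whether the proviso can be dropped, and we obtain no explicit bound on the nilpotency class. The link between unipotent local systems and the Eilenberg--Moore spectral sequence, which lies behind this part of the argument, is developed in~\cite{Ma,MNN,Sh}.

The paper has three parts. Part 1 is unstable: Section~\ref{sec:cones} proves Theorem~\ref{stability}, and Section~\ref{sec:linear} carries out the first stage under a stable hypothesis. In Part 2, Section~\ref{sec:unipotent} introduces unipotent local systems, Section~\ref{sec:conj} verifies the stable hypothesis, and Section~\ref{sec:criterion} proves Theorem~\ref{criterion}. In Part 3, Section~\ref{sec:nakayama} establishes the Nakayama lemma in the cases needed, Section~\ref{sec:proofs} deduces the results above, and Section~\ref{sec:examples} gives examples.

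From now on $G$ is a topological group modelling $\Omega X$, and $d$ is the dimension of a finite complex whose localization is $X$. Our targets are $P$-local, so a domain may be replaced by a $P$-equivalent space. Spectra, and suspensions of connected spaces, are localized at $P$ without comment.

\part{Commutators on the loop space of a finite complex}

\section{Cone filtrations}
\label{sec:cones}

For a map $f\colon Y\to G$, let $\ad^{r}(f)=c_{r}\circ(1\wedge f)\colon G^{(r)}\wedge Y\to G$. Call $f$ \emph{$r$-central} if $\ad^{r}(f)$ is null homotopic. Recall that a map from a smash product to $G$ is determined up to homotopy by its pullback to the Cartesian product.

\begin{lemma}
\label{ghost}
Let $\ast=W_{0}\subseteq\cdots\subseteq W_{N}=W$ be cofibrations whose quotients are $t$-fold suspensions. If the maps $\varphi_{i}\colon K_{i-1}\to K_{i}$ satisfy $\Sigma^{t}\varphi_{i}\simeq\ast$ for $1\leq i\leq N$, then $W\wedge(\varphi_{N}\circ\cdots\circ\varphi_{1})$ is null homotopic.
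\end{lemma}

\begin{proof}
The map $W\wedge\varphi_{N}$ is null on $W_{1}\wedge K_{N-1}$, so it factors through $(W/W_{1})\wedge K_{N-1}$. The composite therefore factors through $(W/W_{1})\wedge(\varphi_{N-1}\circ\cdots\circ\varphi_{1})$, which is null by induction.
\end{proof}

Let $s\geq 1$. Say that $U$ has \emph{$s$-length at most $N$} if there is a sequence $\ast=U_{0},\ldots,U_{N}\simeq U$ in which $U_{i}$ is the mapping cone of a map $S_{i}\to U_{i-1}$ and $S_{i}$ is an $s$-fold suspension. In that case $U_{1}=\Sigma S_{1}$. Let $\alpha\colon S_{1}\to\Omega U$ be adjoint to its inclusion, and let $E$ be the homotopy pushout of the two maps $S_{1}\times\Omega U\to\Omega U$ given by $(z,u)\mapsto u$ and $(z,u)\mapsto\alpha(z)u$.

\begin{lemma}
\label{sigmaloop}
If $U$ has $s$-length at most $N$ then so does $\Sigma\Omega U$. The sequence $V_{0},\ldots,V_{N}$ for $\Sigma\Omega U$ may be chosen so that there is a homotopy cofibration sequence
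\[\Omega U\longrightarrow E\longrightarrow V_{1}\longrightarrow\Sigma\Omega U\longrightarrow\Sigma E\]
whose third map is the inclusion.
\end{lemma}

\begin{proof}
Let $E_{i}$ be the pullback of the path fibration of $U$ to $U_{i}$, and let $V_{i}=E_{i}/\Omega U$. Since $E_{N}$ is contractible, $V_{N}\simeq\Sigma\Omega U$, and the inclusion of $V_{1}$ is the connecting map for $\Omega U\to E_{1}$. A fibration over a cone is trivial. Hence $E_{1}\simeq E$, and $E_{i}$ is obtained from $E_{i-1}$ by attaching $CS_{i}\times\Omega U$ along $S_{i}\times\Omega U$. So $V_{i}$ is the mapping cone of a map $S_{i}\wedge(\Omega U)_{+}\to V_{i-1}$.
\end{proof}

\begin{lemma}
\label{length}
For $j\geq 1$, the space $\Sigma G^{(j)}$ has finite $j$-length.
\end{lemma}

\begin{proof}
A simply-connected finite complex has finite $1$-length, so Lemma~\ref{sigmaloop} gives the case $j=1$. Assume the result for $j$. Then $\Sigma G^{(j+1)}$ is built by attaching finitely many cones on spaces of the form $\Sigma^{j}Y\wedge G=\Sigma^{j-1}Y\wedge\Sigma G$. By the case $j=1$, each of these spaces has a finite filtration whose quotients are $(j+1)$-fold suspensions. Attaching a cone on a filtered space is equivalent to attaching cones on its filtration quotients in turn. This gives the result for $j+1$.
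\end{proof}

\begin{proposition}
\label{central}
Suppose that every map from an $s$-fold suspension to $G$ is $r$-central. If $U$ has $s$-length at most $N$ and $f\colon U\to X$ is any map, then $\Omega f$ is $Nr$-central.
\end{proposition}

\begin{proof}
We induct on $N$, the case $N=0$ being trivial. In the group $\Pi=[G^{r}\times S_{1}\times\Omega U,G]$, let $g_{1},\ldots,g_{r}$ be the projections to the copies of $G$, and let $a$ and $u$ be given by $\Omega f\circ\alpha$ and $\Omega f$ on the last two factors. As $\Omega f\circ\alpha$ is $r$-central, we have $[h_{1},\ldots,[h_{r},a]\ldots]=1$ for all $h_{i}\in\Pi$. That is, $a$ lies in the $r^{th}$ term $Z_{r}(\Pi)$ of the upper central series. If two elements agree modulo $Z_{i}(\Pi)$ then their commutators with a third agree modulo $Z_{i-1}(\Pi)$. Therefore
\[[g_{1},\ldots,[g_{r},au]\ldots]=[g_{1},\ldots,[g_{r},u]\ldots].\]
It follows that $\ad^{r}(\Omega f)$ extends over $G^{(r)}\wedge E$. By Lemma~\ref{sigmaloop}, its adjoint $G^{(r)}\wedge\Sigma\Omega U\to X$ is null on $G^{(r)}\wedge V_{1}$, and so factors through a map
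\[f'\colon G^{(r)}\wedge(V_{N}/V_{1})\longrightarrow X.\]
The domain of $f'$ has $s$-length at most $N-1$, so $\Omega f'$ is $(N-1)r$-central. Since $\ad^{r}(\Omega f)$ factors through $\Omega f'$, the map $\Omega f$ is $Nr$-central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Clearly (a) implies (b) and (c). For the converses we may assume that $s,t\geq 1$.

Assume (b). By Lemma~\ref{length}, $W=\Sigma G^{(t)}$ has a filtration with some finite number $N$ of quotients, each a $t$-fold suspension. The map $c_{Nr}$ is a composite of $N$ maps of the form $1\wedge c_{r}$, so $W\wedge c_{Nr}$ is null by Lemma~\ref{ghost}. The adjoint of $c_{t+Nr}$ factors through $W\wedge c_{Nr}$, which gives (a).

Assume (c). Every map from an $s$-fold suspension to $G$ factors through $ev$ and so is $r$-central. Let $f\colon\Sigma G^{(s)}\to X$ be adjoint to $c_{s-1}$. By Lemma~\ref{length} and Proposition~\ref{central}, $\Omega f$ is $Nr$-central for some $N$. As $c_{s-1}$ factors through $\Omega f$, the map $c_{Nr+s-1}$ is null.
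\end{proof}

\section{Linearizing the commutator}
\label{sec:linear}

All $G$-spaces are pointed, and are taken up to equivariant maps which are homotopy equivalences of underlying spaces. A \emph{finite $G$-complex} is built from finitely many cells $G_{+}\wedge D^{n}$. Let $G^{\ad}$ be $G$ with the conjugation action.

Let $\SW$ be the Spanier--Whitehead category of all pointed $CW$-complexes, with morphisms $\colim_{t}[\Sigma^{t}Y,\Sigma^{t}Y']$. It is triangulated and has a smash product. A map is zero in $\SW$ when some finite suspension of it is null homotopic. For infinite complexes this is stronger than being null as a map of spectra.

Let $Q$ be a $G$-space. Suspend the action and the projection $G_{+}\wedge Q\to Q$ and take their difference. This vanishes on the retract $\Sigma Q$, and so defines a map $\delta\colon G\wedge\Sigma Q\to\Sigma Q$. Its iterates
\[\delta^{k}=\delta\circ(1\wedge\delta^{k-1})\colon G^{(k)}\wedge\Sigma Q\longrightarrow\Sigma Q\]
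are natural for $G$-maps.

\begin{lemma}
\label{linear}
Let $Y$ be a suspension and let $f\colon Y\to Q$ be a map. There are maps $f_{k}\colon G^{(k)}\wedge Y\to Q$ such that:
\begin{itemize}
\item[(a)] $\Sigma f_{k}\simeq\delta^{k}\circ(1\wedge\Sigma f)$;
\item[(b)] if $B$ has trivial action and $\pi\colon Q\wedge B\to G^{\ad}$ is a $G$-map, then $\pi\circ(f_{k}\wedge 1)\simeq\ad^{k}(\pi\circ(f\wedge 1))$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $G_{+}\wedge Y$ is a suspension, we may subtract $(g,y)\mapsto f(y)$ from $(g,y)\mapsto g\cdot f(y)$. The difference vanishes on $Y$ and defines $f_{1}$. Suspension preserves differences, which gives (a) for $k=1$. Differences in $[G_{+}\wedge Y\wedge B,G]$ may be calculated using the multiplication of $G$, which gives (b) for $k=1$. Now let $f_{k}=(f_{k-1})_{1}$ and induct.
\end{proof}

\begin{definition}
Conjugation on $G$ is \emph{stably locally nilpotent} if every $G$-map $Z\to G^{\ad}$ from a connected finite $G$-complex factors through a $G$-map $\iota\colon Z\to Z'$ to another such complex, with $\Sigma\iota\circ\delta^{k}=0$ in $\SW$ for some $k$.
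\end{definition}

\begin{proposition}
\label{finiteacts}
Suppose that conjugation on $G$ is stably locally nilpotent. Let $a\colon A\to G$ be a map from a connected finite complex. Then there is an $m$ such that $c_{m}\circ(a^{(m)}\wedge y)$ is null homotopic for every map $y\colon Y\to G$ from a suspension.
\end{proposition}

\begin{proof}
Give $A$ a cell structure with one vertex and let $N=2\dim A$. For any $t$, and for all $j$ sufficiently large compared to $t$, the space $A^{(j)}$ has a filtration with $N$ quotients which are $t$-fold suspensions. Indeed, its cells lie in dimensions between $j$ and $j\dim A$. This range can be cut into $N$ ranges of width at most $j/2$, and Freudenthal's theorem applies to each of the resulting quotients of skeleta. The point is that $N$ does not depend on $t$.

Let $Z_{0}=G_{+}\wedge A$, and map it to $G^{\ad}$ by the equivariant extension of $a$. Applying the hypothesis $N$ times gives finite $G$-complexes $Z_{0}\to Z_{1}\to\cdots\to Z_{N}$ over $G^{\ad}$, and an $\ell$ such that $\delta^{\ell}$ followed by $\Sigma Z_{i-1}\to\Sigma Z_{i}$ is zero in $\SW$ for each $i$. Let
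\[Q_{i}=(Z_{i}\times Z_{i})/\Delta,\]
where $\Delta$ is the diagonal and $G$ acts on both factors. The formula $(u,v)\mapsto uv^{-1}$ defines compatible $G$-maps $\pi\colon Q_{i}\to G^{\ad}$.

Let $k=2\ell$. We claim that $\delta^{k}$ followed by $\Sigma Q_{i-1}\to\Sigma Q_{i}$ is zero in $\SW$. In $\SW$ the map $\delta$ for $Z\wedge Z$ equals
\[\delta\wedge 1+1\wedge\delta+(\delta\wedge\delta)\circ\overline{\Delta}_{G},\]
where $\overline{\Delta}_{G}$ is the reduced diagonal. So every term in the expansion of $\delta^{2\ell}$ applies $\delta$ at least $\ell$ times to one of the two factors. This proves the corresponding claim for the spaces $Z_{i}\wedge Z_{i}$. It follows for $Z_{i}\times Z_{i}$, which splits in $\SW$ by means of its equivariant projections to $Z_{i}$, $Z_{i}$ and $Z_{i}\wedge Z_{i}$. It then follows for $Q_{i}$, because $Z_{i}\times Z_{i}\to Q_{i}$ has a section in $\SW$.

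Choose $t$ so that these $N$ maps are null after $t$ suspensions, and then choose $j$ as in the first paragraph. By the naturality of $\delta$ and Lemma~\ref{ghost}, the composite
\begin{equation}
\label{nullcomp}
A^{(j)}\wedge G^{(Nk)}\wedge\Sigma Q_{0}\xrightarrow{\,1\wedge\delta^{Nk}\,}A^{(j)}\wedge\Sigma Q_{0}\longrightarrow A^{(j)}\wedge\Sigma Q_{N}
\end{equation}
is null homotopic.

Now take $y\colon Y\to G$. Define $f\colon Y\wedge A\to Q_{0}$ by $f(w,z)=(y(w)\wedge z,\,1\wedge z)$, so that $\pi\circ f=c_{1}\circ(y\wedge a)$. The domain of $f$ is a suspension. By Lemma~\ref{linear}, the adjoint of $c_{j}\circ(a^{(j)}\wedge\ad^{Nk}(\pi\circ f))$ factors through~(\ref{nullcomp}), and so is null. Finally, $c_{1}\circ(a\wedge y)$ is obtained from $c_{1}\circ(y\wedge a)$ by switching the factors and reversing the suspension coordinate of $Y$. Restricting the $Nk$ middle variables to $A$ proves the proposition with $m=j+Nk+1$.
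\end{proof}

\part{Unipotent local systems}

\section{Unipotence and complex cobordism}
\label{sec:unipotent}

A \emph{$G$-spectrum} is a module over $R=\Sigma^{\infty}G_{+}$, or equivalently a local system of spectra on $X$. The sphere spectrum $S$ with trivial action is a compact $G$-spectrum, since $X$ is finite. Call a $G$-spectrum \emph{unipotent} if it lies in the localizing subcategory generated by $S$.

Let $L$ be the localization of $G$-spectra whose kernel is this subcategory. As $S$ is compact, $L$ preserves colimits, and in particular it commutes with smashing with a spectrum. The $L$-local objects are those $M$ with $M^{hG}\simeq\ast$.

Give the homotopy orbit spectrum $M_{hG}$ the trivial action, and define $T$ and $\varepsilon$ by the natural fibre sequence
\[TM\stackrel{\varepsilon}{\longrightarrow}M\longrightarrow M_{hG}.\]
Write $\varepsilon^{k}\colon T^{k}M\to M$ for the $k$-fold composite. The functor $T$ preserves colimits. It takes finite $R$-cell complexes to finite $R$-cell complexes, raising dimension by at most $d$.

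\begin{lemma}
\label{test}
A $G$-spectrum $M$ is unipotent if and only if $\colim_{k}\Map_{G}(T^{k}N,M)\simeq\ast$ for every compact $N$. It suffices to check this for $N=R$.
\end{lemma}

\begin{proof}
The $G$-spectra on which some $\varepsilon^{k}$ is null form a thick subcategory. It contains $S$, because $S\to S_{hG}=\Sigma^{\infty}X_{+}$ has an equivariant retraction. If $M$ is unipotent then any map to $M$ from a compact object factors through an object in the thick subcategory generated by $S$. So the map is killed by some $\varepsilon^{k}$.

Conversely, write $M$ as a filtered colimit of compact objects $N$. Since $L\varepsilon$ is an equivalence, the condition implies that each $LN\to LM$ is null. Hence $LM\simeq\ast$. The last statement holds because the compact $N$ satisfying the condition form a thick subcategory.
\end{proof}

The functor $T$ has an unstable model. For a $G$-space $Z$, let $CZ$ be the cofibre of the map from $Z$ to its pointed homotopy orbit space. Then $\Sigma^{\infty}CZ=\Sigma T\Sigma^{\infty}Z$, and $CZ$ is a finite $G$-complex if $Z$ is. The map $\delta$ becomes null in $\Sigma Z_{hG}$, so in $\SW$ it lifts to $CZ$. By naturality and induction,
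\begin{equation}
\label{lift}
\mbox{$\Sigma^{k-1}\delta^{k}$ factors in $\SW$ through the $G$-map $C^{k}Z\to\Sigma^{k}Z$ which models $\varepsilon^{k}$.}
\end{equation}

\begin{lemma}
\label{stablylocal}
If $\Sigma^{\infty}G^{\ad}$ is unipotent then conjugation on $G$ is stably locally nilpotent.
\end{lemma}

\begin{proof}
Take a $G$-map $Z\to G^{\ad}$ with $Z$ finite and connected. By Lemma~\ref{test}, for some $k$ the composite $C^{k}Z\to\Sigma^{k}Z\to\Sigma^{k}G^{\ad}$ is null as a map of $G$-spectra. Write $G^{\ad}$ as a filtered colimit of connected finite $G$-complexes $Z'$ under $Z$. For a finite $G$-complex $V$, induction over the cells of $V$ shows that
\[[\Sigma^{\infty}V,\Sigma^{\infty}\Sigma^{k}G^{\ad}]^{G}=\colim_{t,\,Z'}\,[\Sigma^{t}V,\Sigma^{t+k}Z']^{G}.\]
So $C^{k}Z\to\Sigma^{k}Z'$ is zero in $\SW$ for some $Z'$. Now apply~(\ref{lift}).
\end{proof}

We use two forms of the nilpotence theorem. By a \emph{Morava $K$-theory} we mean $K(n)$ at a prime $p\in P$, with $0\leq n\leq\infty$. Here $K(0)=H\Q$ and $K(\infty)=H\F_{p}$. Each is given the structure of an $A_{\infty}$ algebra over $MU$; see~\cite{An}.

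\begin{theorem}
\label{nilpotence}
{\rm (a)} {\rm\cite[Theorem 1]{DHS}} Let $Y_{0}\to Y_{1}\to\cdots$ be maps of spectra which are zero in $MU$-homology. If there are constants $a$ and $b$ such that $Y_{k}$ is $(ak+b)$-connected for all $k$, then the colimit is contractible.

{\rm (b)} {\rm\cite[Theorem 3]{HS}} A $P$-local ring spectrum which is acyclic for every Morava $K$-theory is contractible.
\end{theorem}

\begin{proposition}
\label{MUdetects}
Let $M$ be a $G$-spectrum which is bounded below. If $\varepsilon^{c}$ is null on $MU\wedge M$ for some $c\geq 1$, then $M$ is unipotent.
\end{proposition}

\begin{proof}
Let $Y_{k}=\Map_{G}(T^{ck}R,M)$. As $T^{ck}R$ has dimension at most $ckd$, the connectivity of $Y_{k}$ is bounded below by a linear function of $k$. By compactness, $MU\wedge Y_{k}=\Map_{G}(T^{ck}R,MU\wedge M)$. The map to $MU\wedge Y_{k+1}$ sends a class $f$ to $f\circ\varepsilon^{c}=\varepsilon^{c}\circ T^{c}f=0$. Apply Theorem~\ref{nilpotence}~(a) and Lemma~\ref{test}.
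\end{proof}

\section{The conjugation action}
\label{sec:conj}

Write $J$ for the augmentation ideal of $MU_{*}(G)$, or of $K_{*}(G)$ when $K$ is a Morava $K$-theory. Call a module \emph{torsion} if each of its elements is annihilated by a power of $J$.

\begin{definition}
\label{nakayama}
The space $X$ satisfies the \emph{Nakayama condition} if, for every Morava $K$-theory $K$, every $(K\wedge R)$-module $M$ with $\pi_{*}(M)$ torsion is unipotent. It is \emph{admissible} if in addition it is rationally elliptic and $H_{*}(\Omega X)$ is torsion free.
\end{definition}

The name reflects the consequence that such an $M$ is zero as soon as $M^{hG}$ is zero. Write $U=MU_{*}(G)$.

\begin{lemma}
\label{structure}
Suppose that $X$ is rationally elliptic and $H_{*}(G)$ is torsion free. The following hold:
\begin{itemize}
\item[(a)] $U$ is a free $MU_{*}$-module, it embeds in $MU_{*}\otimes H_{*}(G;\Q)$, and $K_{*}(G)=K_{*}\otimes_{MU_{*}}U$;
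\item[(b)] for each $p\in P$ there is a connected finite complex $A\to G$, with torsion free homology, such that the image of $MU_{*}(A)$ generates $U_{(p)}$ as an algebra;
\item[(c)] $U$ is a torsion module for the conjugation action.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because the Atiyah--Hirzebruch spectral sequence collapses. For (b), $H_{*}(G;\F_{p})$ has the same Poincar\'{e} series as $H_{*}(G;\Q)$ and so grows polynomially. By~\cite{FHLT,FHT}, if the loop space homology of a simply-connected finite complex over a field grows polynomially, or is nilpotent as a Hopf algebra, then it is finitely generated. Let $A$ be a finite skeleton of the unlocalized loop space which carries the generators, and apply the graded Nakayama lemma.

By (a), it suffices to check (c) in $H_{*}(G;\Q)$. This is the enveloping algebra of a finite dimensional, positively graded Lie algebra. Conjugation preserves the stages of the Poincar\'{e}--Birkhoff--Witt filtration, which are finite dimensional, and the augmentation ideal raises degree.
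\end{proof}

If $R\to\E$ is a map of $A_{\infty}$ ring spectra, let $\theta\colon\Sigma^{\infty}G\to\E$ be the map $g\mapsto g-1$, and let $\theta^{m}\colon\Sigma^{\infty}G^{(m)}\to\E$ be its $m$-fold product. Every left $\E$-module is a $G$-spectrum.

\begin{proposition}
\label{ring}
Let $X$ be admissible. Suppose that for every connected finite complex $A\to G$, some $\theta^{m}$ is null on $A^{(m)}$. Then there is a $k$ such that $\varepsilon^{k}$ is null on every left $\E$-module.
\end{proposition}

\begin{proof}
Let $K$ be a Morava $K$-theory. By Lemma~\ref{structure}~(b) and the hypothesis, the ring homomorphism $K_{*}(G)\to K_{*}(\E)$ kills a power of $J$. By the Nakayama condition, $K\wedge L\E=L(K\wedge\E)$ is contractible.

Let $\mathcal{C}$ be the category of local systems of right $\E$-modules on $X$. The bimodule $\E$ is an object of $\mathcal{C}$, and it is compact because $X$ is finite. Since $L$ and $T$ preserve colimits they act on $\mathcal{C}$. By the bar resolution over $\E$, the kernel of $L$ on $\mathcal{C}$ is generated by the constant local system $S\wedge\E$, which is compact. Consider the ring spectrum
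\[D=\Map_{\mathcal{C}}(L\E,L\E)\simeq\Map_{\mathcal{C}}(\E,L\E).\]
The right side is the spectrum of sections of a local system on $X$ with stalk $L\E$. It is therefore finitely built from $L\E$, and so is acyclic for every Morava $K$-theory. By Theorem~\ref{nilpotence}~(b), $D\simeq\ast$. Thus $L\E\simeq\ast$.

It follows that the compact object $\E$ lies in the thick subcategory of $\mathcal{C}$ generated by $S\wedge\E$. As in Lemma~\ref{test}, some $\varepsilon^{k}\colon T^{k}\E\to\E$ is null in $\mathcal{C}$. For a left $\E$-module $M$, apply the functor $-\wedge_{\E}M$, which commutes with $T$.
\end{proof}

No fixed power of $J$ need annihilate $U$ under conjugation, as the enveloping algebra of a Heisenberg Lie algebra shows. This changes on reducing mod $p$.

\begin{lemma}
\label{frobenius}
Let $X$ be admissible and $p\in P$. Then some power of $J$ acts as zero on $U/p$ by conjugation.
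\end{lemma}

\begin{proof}
Let $O=\Hom_{MU_{*}}(U,MU_{*}/p)$, a graded commutative ring. We first show that every homogeneous $\phi\in O$ with $\phi(1)=0$ is nilpotent. Take $A$ as in Lemma~\ref{structure}~(b). The multiplication maps $A^{n}\to G$ embed $O$ in $\prod_{n}(MU^{*}(A)/p)^{\otimes n}$. Let $q>\dim A$ be a power of $p$. The $q^{th}$ power of the augmentation ideal of $MU^{*}(A)/p$ is zero. So the augmentation ideal of each tensor power is spanned by elements whose $q^{th}$ power is zero. If $p=2$ or $\phi$ has even degree, additivity of the $q^{th}$ power gives $\phi^{q}=0$. Otherwise $\phi^{2}=0$.

Give $\Hom_{MU_{*}}(U,U/p)$ the convolution product. It contains $O$ as a graded central subring, and contains $U/p$ as the multiples of the counit. Since $G$ acts on itself by homomorphisms, the map
\[\rho\colon U/p\longrightarrow\Hom_{MU_{*}}(U,U/p)\]
adjoint to conjugation is a ring homomorphism. Choose finitely many algebra generators $z$ of $U/p$. By Lemma~\ref{structure}~(c), they are all annihilated by some $J^{m}$. As $U/(p,J^{m})$ is a finitely generated $MU_{*}$-module, expanding in a basis of $U$ gives finite sums
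\[\rho(z)=z+\textstyle\sum_{i}\phi_{i}b_{i},\]
where $b_{i}\in U/p$ and $\phi_{i}\in O$ vanishes on $1$ and on $J^{m}$.

Only finitely many $\phi_{i}$ occur and each is nilpotent, so there is an $h\geq 1$ such that every product of more than $h$ of them is zero. A product of at most $h$ of them vanishes on $J^{mh}$, because the coproduct takes $J$ into $J\otimes U+U\otimes J$. Hence every element in the image of $\rho$ vanishes on $J^{mh}$.
\end{proof}

\begin{proposition}
\label{adunipotent}
If $X$ is admissible then $\Sigma^{\infty}G^{\ad}$ is unipotent.
\end{proposition}

\begin{proof}
Let $p\in P$ and let $S/p$ be the Moore spectrum. The stabilization of $\delta^{r}$ gives a map
\[MU\wedge G^{(r)}\wedge G^{\ad}\longrightarrow MU\wedge G^{\ad}\]
of free $MU$-modules, which on homotopy groups is the iterated conjugation action of $J$. By Lemma~\ref{frobenius}, this map is divisible by $p$ for some $r$. The map for $2r$ is then divisible by $p^{2}$, and so is null after smashing with $S/p$.

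Let $M=MU\wedge S/p\wedge G^{\ad}$ and let $\E$ be the endomorphism ring spectrum of the $MU$-module $M$. We have shown that $\theta^{2r}$ is null for the action map $R\to\E$. By Proposition~\ref{ring}, some $\varepsilon^{k}$ is null on $M$. By Proposition~\ref{MUdetects}, $S/p\wedge G^{\ad}$ is unipotent.

Also, $H\Q\wedge G^{\ad}$ is unipotent by Lemma~\ref{structure}~(c) and the Nakayama condition. Thus $L\Sigma^{\infty}G^{\ad}$ is trivial rationally and mod $p$ for every $p\in P$, so it is contractible.
\end{proof}

\section{A criterion for homotopy nilpotence}
\label{sec:criterion}

\begin{theorem}
\label{criterion}
If $X$ is admissible then $\Omega X$ is homotopy nilpotent.
\end{theorem}

\begin{proof}
Let $\mathcal{S}_{*}$ be the $\infty$-category of pointed spaces. The colimit of the sequence
\[\mathcal{S}_{*}\stackrel{\Omega}{\longrightarrow}\mathcal{S}_{*}\stackrel{\Omega}{\longrightarrow}\cdots\]
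is a stable $\infty$-category, being the opposite of the Spanier--Whitehead category of $\mathcal{S}_{*}^{op}$. Let $\E$ be the endomorphism ring spectrum of $G$ in this category. Explicitly, $\E$ is associated to the prespectrum $\E_{s}=\Map_{*}(\Omega^{s}G,G)$ with structure maps $f\mapsto\Omega f$, and
\[\Omega^{\infty}\E=\colim_{s}\Map_{*}(\Omega^{s}G,\Omega^{s}G),\]
with multiplication given by composition. The spectrum $\E$ is $P$-local since $G$ is. Conjugation gives a ring map $R\to\E$. The resulting left action of $G$ on $\E$ is induced by conjugation on the target of $\Map_{*}(\Omega^{s}G,G)$.

The element $\theta(g)=g-1$ is represented by the self-map $\omega\mapsto g\omega g^{-1}\omega^{-1}$ of $\Omega G$. Hence $\theta^{m}$ is represented by the adjoint of $\ad^{m}(ev)$, where $ev\colon\Sigma\Omega G\to G$. By Proposition~\ref{adunipotent} and Lemma~\ref{stablylocal}, conjugation on $G$ is stably locally nilpotent. So Proposition~\ref{finiteacts}, with $y=ev$, shows that $\E$ satisfies the hypothesis of Proposition~\ref{ring}. Therefore some $\varepsilon^{k}$ is null on $\E$, and by naturality the composite
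\[T^{k}R\stackrel{\varepsilon^{k}}{\longrightarrow}R\longrightarrow\E\]
is null as a map of $G$-spectra.

For each $s$, the map $R\to\E$ is represented by the $G$-map $u\colon G_{+}\wedge S^{s}\to\E_{s}$ whose adjoint
\[\pi\colon G_{+}\wedge S^{s}\wedge\Omega^{s}G\longrightarrow G^{\ad}\]
is the equivariant extension of $ev\colon\Sigma^{s}\Omega^{s}G\to G$. Since $C^{k}(G_{+})$ is a finite $G$-complex, the null homotopy above exists at a finite stage. That is, for all large $s$ the composite
\[\Sigma^{s-k}C^{k}(G_{+})\longrightarrow G_{+}\wedge S^{s}\stackrel{u}{\longrightarrow}\E_{s}\]
is null homotopic. Let $f\colon S^{s}\to G_{+}\wedge S^{s}$ be the inclusion at the identity. By Lemma~\ref{linear}~(a) and~(\ref{lift}), for large $s$ the map $f_{k}$ factors through the first map in this composite. So $u\circ f_{k}$ is null. Its adjoint is $\pi\circ(f_{k}\wedge 1)$, which is $\ad^{k}(ev)$ by Lemma~\ref{linear}~(b). Thus condition (c) of Theorem~\ref{stability} holds.
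\end{proof}

\part{Complete intersections and cocategory}

\section{Verifying the Nakayama condition}
\label{sec:nakayama}

We use the following standard fact~\cite[Lemma 8.2]{ATV}. If $z$ is a central element of positive degree in a connected graded algebra $\Lambda$ over a field, and $\Lambda/z$ is left Noetherian, then $\Lambda$ is left Noetherian.

\begin{lemma}
\label{tate}
Let $X$ be a complete intersection. Then $X$ is rationally elliptic and satisfies Poincar\'{e} duality. The Eilenberg--Moore spectral sequence for $H_{*}(G)$ has a torsion free $E^{2}$-term and collapses there. For $k=\Q$ or $k=\F_{p}$ with $p\in P$, the algebra $E^{2}\otimes k$ is Noetherian.
\end{lemma}

\begin{proof}
Write $B=H^{*}(X)=\mathcal{P}/(f)$, where $\mathcal{P}=\ZP[x]\otimes\Lambda(\xi)$. As $B\otimes k$ is finite dimensional, the $f_{i}$ reduce to a system of parameters in $k[x]$. So they form a regular sequence in $k[x]$, and hence in $\mathcal{P}\otimes k$. Thus $B\otimes k$ is Gorenstein, with Poincar\'{e} series independent of $k$. It follows that $B$ is torsion free and satisfies Poincar\'{e} duality.

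Tate's resolution of $\ZP$ over $B$ is
\[B\otimes\Lambda(\sigma x_{i})\otimes\Gamma(\sigma\xi_{i})\otimes\Gamma(w_{1},\ldots,w_{e}),\]
where $\Gamma$ is a divided power algebra and $w_{i}$ corresponds to $f_{i}$. (See~\cite{Ta,Av}; the graded case is the same.) It is minimal because the $f_{i}$ are decomposable. So $E^{2}=\Ext_{B}(\ZP,\ZP)$ is torsion free. The operators $\partial/\partial w_{i}$ define central elements of $E^{2}\otimes k$. The quotient by them is $\Ext_{\mathcal{P}\otimes k}(k,k)$, a tensor product of finitely generated exterior and polynomial algebras. So $E^{2}\otimes k$ is Noetherian.

Finally, the Koszul complex of the $f_{i}$ over $\mathcal{P}\otimes\Q$ is a Sullivan model for $X$. Hence $X$ is rationally formal and elliptic. The spectral sequence therefore collapses rationally, and so collapses.
\end{proof}

\begin{proposition}
\label{ciadmissible}
A complete intersection is admissible.
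\end{proposition}

\begin{proof}
By Lemma~\ref{tate}, only the Nakayama condition remains. Fix a Morava $K$-theory $K$ and write $R_{j}=T^{j}R$.

\smallskip
\noindent\textit{Step 1: the tower $K_{*}(R_{j})$}.
The cofibre of $R_{j+1}\to R_{j}$ is $(\Sigma^{-1}\Sigma^{\infty}X)^{(j)}$, and $R_{j}$ is $(j-1)$-connected. This is the Adams tower of the monad $M\mapsto M_{hG}$, whose cosimplicial resolution of $R$ is $\Sigma^{\infty}X^{\bullet}_{+}$. So its homology spectral sequence is the Eilenberg--Moore spectral sequence~\cite{Re}. In particular, the images $F^{j}$ of the groups $H_{*}(R_{j})$ in $H_{*}(G)$ form a multiplicative filtration, with associated graded ring $E^{2}$.

Consider the spectral sequence of the part of the tower beginning at $R_{j}$. Its $E^{2}$-term consists of the $d^{1}$-cycles in filtration $j$, and agrees with that of the whole tower in higher filtrations. So it also collapses. Consequently $H_{*}(R_{j})$ is torsion free, $F^{j}$ is a direct summand of $H_{*}(G)$, and $H_{*}(R_{j})\to H_{*}(G)$ is injective on the image of $H_{*}(R_{j+1})$.

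Thus $MU_{*}(R_{j})$ is free and embeds naturally in $MU_{*}\otimes H_{*}(R_{j};\Q)$. Let $F^{j}U$ be its image in $U$. A basis of $F^{j}$ lifts to elements of $F^{j}U$ which span a direct summand of $U$. This summand has the same rank as $F^{j}U$ in each degree, so it equals $F^{j}U$. Hence $F^{j}U=U\cap(MU_{*}\otimes F^{j}\otimes\Q)$. So these submodules form a multiplicative filtration by direct summands, with $F^{1}U=J$. The rational embedding also shows that $MU_{*}(R_{j+1})\to MU_{*}(R_{j})$ factors through $F^{j+1}U$.

Tensoring with $K_{*}$ gives ideals $F^{j}_{K}$ of $K_{*}(G)$, and a pro-isomorphism of towers of $K_{*}(G)$-modules
\begin{equation}
\label{pro}
\{K_{*}(R_{j})\}\longrightarrow\{F^{j}_{K}\}.
\end{equation}

\smallskip
\noindent\textit{Step 2: the Artin--Rees property}.
Suppose that $K_{*}=\F_{p}[v^{\pm 1}]$; for $H\Q$ and $H\F_{p}$, omit $v$ in what follows. Put $F^{j}U=U$ for $j\leq 0$ and form the Rees algebra
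\[\bigoplus_{j\in\mathbb{Z}}\F_{p}[v]\otimes_{MU_{*}}F^{j}U.\]
Give an element of degree $i$ in the $j^{th}$ summand the weight $2i-j$. Since $F^{j}U$ lies in degrees at least $j$, this makes the Rees algebra connected. Let $\tau$ be the element $1$ in the summand $j=-1$. Then $v$ and $\tau$ are central of positive weight, and the quotient by them is $E^{2}\otimes\F_{p}$. By Lemma~\ref{tate}, the Rees algebra is left Noetherian, and hence finitely generated.

Now invert $v$. Finite generation gives a constant $b$ with $F^{bj}_{K}\subseteq J^{j}\subseteq F^{j}_{K}$ for all $j$. The Noetherian property shows that for finitely generated $K_{*}(G)$-modules $N'\subseteq N$ there is a $c$ with $F^{j+c}_{K}N\cap N'\subseteq F^{j}_{K}N'$ for all $j$. So if $N'$ is torsion and essential in $N$ then $N$ is torsion. Therefore the injective hull of a torsion module is torsion.

\smallskip
\noindent\textit{Step 3: injective modules}.
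Let $I$ be a torsion, injective, graded $K_{*}(G)$-module. By Brown representability there is a $(K\wedge R)$-module $\mathbf{I}$ representing the functor $\Hom_{K_{*}(G)}(\pi_{*}(-),I)$, and $\pi_{*}(\mathbf{I})=I$. By~(\ref{pro}),
\[\colim_{j}\pi_{*}\Map_{G}(R_{j},\mathbf{I})=\colim_{j}\Hom_{K_{*}(G)}(F^{j}_{K},I).\]
A homomorphism $F^{j}_{K}\to I$ extends to $K_{*}(G)$. As $I$ is torsion, it vanishes on a power of $J$, and so on some $F^{j'}_{K}$. Thus the colimit is zero, and $\mathbf{I}$ is unipotent by Lemma~\ref{test}.

\smallskip
\noindent\textit{Step 4: the general case}.
Let $M_{0}$ be a $(K\wedge R)$-module with torsion homotopy. By Steps 2 and 3 there are cofibre sequences
\[M_{i}\longrightarrow\mathbf{I}_{i}\longrightarrow M_{i+1}\stackrel{\partial}{\longrightarrow}\Sigma M_{i}\]
in which $\mathbf{I}_{i}$ is unipotent, the first map is injective on homotopy, and $\pi_{*}(M_{i+1})$ is torsion. Each $\partial$ is an $L$-equivalence. It is also zero on homotopy, so it is null as a map of $K$-modules. As a map of local systems, it is therefore null over any subset which is contractible in $X$.

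The finite complex underlying $X$ is covered by $d+1$ such open sets. If two composable maps are null over two open sets respectively, then their composite is null over the union. So the composite $M_{d+1}\to\Sigma^{d+1}M_{0}$ is null. It is also an $L$-equivalence, so $LM_{0}\simeq\ast$.
\end{proof}

\begin{proposition}
\label{fibration}
Let $F\to X\to B$ be a homotopy fibration in which $F$ is a complete intersection and $B$ is admissible. If $H_{*}(\Omega X)\to H_{*}(\Omega B)$ is onto, then $X$ is admissible.
\end{proposition}

\begin{proof}
Clearly $X$ is rationally elliptic. The Serre spectral sequence of the principal fibration $\Omega F\to G\to\Omega B$ collapses, so $H_{*}(G)$ is torsion free and contains $H_{*}(\Omega F)$. Hence Lemma~\ref{structure} applies to $X$, and $K_{*}(G)\to K_{*}(\Omega B)$ is onto for every Morava $K$-theory $K$.

Since $K_{*}(G)$ is finitely generated, torsion modules are closed under extensions. So the $(K\wedge R)$-modules with torsion homotopy form a localizing subcategory, which contains the unipotent modules. Let $M$ have torsion homotopy. Then so does $N=LM$, and $N^{hG}\simeq\ast$. We must show that $N\simeq\ast$.

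Consider the $\Omega B$-spectrum $N'=N^{h\Omega F}$. Klein's norm equivalence~\cite{Kl}, applied fibrewise over $B$, gives $N'\simeq(D\wedge N)_{h\Omega F}$. Here $D$ is the fibrewise dualizing spectrum. It is a $G$-spectrum whose underlying spectrum is a sphere, because $F$ is finite and satisfies Poincar\'{e} duality. So, as a $G$-spectrum, $N'$ is the realization of a simplicial object with terms
\[(\Omega F)_{+}^{(i)}\wedge D\wedge N,\]
where $G$ acts diagonally, and by conjugation on $\Omega F$.

The $MU_{*}$-modules $MU_{*}(\Omega F)$ and $MU_{*}(D)$ are free. The first is a torsion $U$-module by Lemma~\ref{structure}~(c). On the second $J$ acts as zero, as it does so rationally for degree reasons. A tensor product of torsion modules is torsion. So each term above has torsion homotopy, and therefore so does $N'$. By surjectivity, $\pi_{*}(N')$ is also torsion over $K_{*}(\Omega B)$.

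Now $(N')^{h\Omega B}=N^{hG}\simeq\ast$, so the Nakayama condition for $B$ gives $N'\simeq\ast$. The Nakayama condition for $F$, which holds by Proposition~\ref{ciadmissible}, then gives $N\simeq\ast$.
\end{proof}

\section{Finiteness of weak cocategory}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{ciadmissible} and Theorem~\ref{criterion}, $\Omega X$ is homotopy nilpotent. By~\cite{Th}, $\wcocat(X)=\nil(\Omega X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{towers}]
By Proposition~\ref{fibration} and induction, $X$ is admissible, so Theorem~\ref{criterion} applies. If each $F_{i}$ is an odd sphere then, inductively, the Serre spectral sequence of $\Omega F_{i}\to\Omega X_{i}\to\Omega X_{i-1}$ lies in even degrees. It collapses, which gives the surjectivity hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{formal}]
Statements (a) and (b) are equivalent by~\cite{Th}, and (d) implies (b) by Theorem~\ref{main}. If (b) holds then the Lie algebra $\pi_{*}(G)\otimes\Q$ is nilpotent. By the result of~\cite{FHLT,FHT} quoted in Lemma~\ref{structure} it is finitely generated, so it is finite dimensional. This is (c).

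Assume (c) and write $B=H^{*}(X)$. The module of indecomposables of $B$ is $\Tor_{1}^{B}(\ZP,\ZP)$, so it is free. Lifting a basis gives a surjection $\mathcal{P}=\ZP[x_{1},\ldots,x_{e}]\otimes\Lambda(\xi)\to B$ whose kernel $\mathfrak{a}$ consists of decomposables. For $k=\Q$ or $\F_{p}$ there is an exact sequence
\[0\longrightarrow\Tor_{2}^{\mathcal{P}\otimes k}(k,k)\longrightarrow\Tor_{2}^{B\otimes k}(k,k)\longrightarrow(\mathfrak{a}/\mathcal{P}^{+}\mathfrak{a})\otimes k\longrightarrow 0.\]
Injectivity on the left is seen by mapping further to the quotient of $B\otimes k$ by its decomposables. The dimensions of the first two terms do not depend on $k$, so $\mathfrak{a}/\mathcal{P}^{+}\mathfrak{a}$ is free.

F\'{e}lix and Halperin~\cite{FH} showed that the rational cohomology of a formal elliptic space is the quotient of a free graded commutative algebra by a regular sequence. As $B\otimes\Q$ is finite dimensional, $\mathfrak{a}\otimes\Q$ is minimally generated by $e$ elements of even degree. Since $\mathfrak{a}/\mathcal{P}^{+}\mathfrak{a}$ is free, the same is true of $\mathfrak{a}$. This is (d).
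\end{proof}

\section{Examples}
\label{sec:examples}

In this section $P$ is the set of all primes.

\begin{example}
Theorem~\ref{main} applies to every simply-connected finite complex having the integral cohomology ring of a product of spheres, a complex or quaternionic Stiefel manifold, a complex Grassmannian, or a manifold of complete complex flags. It also applies whenever $H^{*}(X)=\mathbb{Z}[x]/(x^{n})$. No group action or fibration is required. The last case includes the Cayley plane, which was treated at odd primes in~\cite{Go}.
\end{example}

\begin{example}
Pull back the unit tangent bundle of $S^{6}$ along a degree one map $S^{3}\times S^{3}\to S^{6}$. The total space is not formal and has torsion in its cohomology. By Theorem~\ref{towers} it has finite weak cocategory. So does every space obtained from it by a finite sequence of fibrations whose fibres are simply-connected odd spheres.
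\end{example}

\begin{example}
\label{nishida}
Let $\alpha$ be an element of the stable $k$-stem with $k\geq 1$, and represent it in $\pi_{m+k}(S^{m})$ for a large odd $m$. It classifies a fibration
\[S^{m}\stackrel{i}{\longrightarrow}X\longrightarrow S^{k+1}\]
with a section $s$ for which the Whitehead product $[s,i]$ is $\pm i\circ\alpha$. The cohomology ring of $X$ is that of $S^{k+1}\times S^{m}$. As $\alpha$ is a suspension, the Whitehead product with $r$ copies of $s$ is
\[[s,[s,\ldots,[s,i]\ldots]]=\pm\, i\circ\alpha\circ\Sigma^{k}\alpha\circ\cdots\circ\Sigma^{(r-1)k}\alpha.\]
The map $i$ is injective on homotopy groups because there is a section. So if $\nil(\Omega X)\leq r$ then $\alpha^{r}=0$.

Thus Theorem~\ref{main} for complexes with four cells implies Nishida's theorem that positive degree elements of the stable homotopy ring are nilpotent. Moreover, for each odd prime $p$ Toda's element $\beta_{1}$ satisfies $\beta_{1}^{p}\neq 0$. Taking $\alpha=\beta_{1}$ shows that the weak cocategory of a complete intersection, although finite, is not bounded by any function of the numbers of generators and relations.
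\end{example}

\end{document}
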